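\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\pdiv}{\mathscr{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
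\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Counting supersingular abelian varieties with CM lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kisin, Lam, Shankar and Srinivasan showed that the set of $g$-dimensional supersingular abelian varieties over $\Fpbar$ with a CM lift is finite. We show that its size grows with $p$ like a power whose exponent has order exactly $g^3$. It is at most $C_g\,p^{(2g+1)^3}$, and for $p\geq5$ and large $g$ it is at least $p^{cg^3}$, with $c>0$ an absolute constant. The same bounds hold for the number of central leaves in $\cA_g$ containing a point with a CM lift. The lower bound is attained by the reduction of a single Hecke orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. A \emph{CM lift} of an abelian variety $\bar A$ over $\Fpbar$ is an abelian scheme with complex multiplication, over the integers of a finite extension of $W(\Fpbar)[1/p]$, whose special fibre is $\bar A$. Oort \cite{Oor} found that such lifts need not exist; see also \cite{CCO}. Write $\cN(g,p)$ for the number of isomorphism classes of supersingular abelian varieties of dimension $g$ which have one. Kisin, Lam, Shankar and Srinivasan \cite[Theorem 1.1]{KLSS} proved that $\cN(g,p)$ is finite. In this paper we determine how fast it grows with $p$, up to an absolute constant in the exponent.

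\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $g$ there is a constant $C_g$ such that, for all primes $p$,
\[ \cN(g,p)\leq C_g\,p^{(2g+1)^3}. \]
\item There are absolute constants $c>0$ and $g_0$ such that, for all $p\geq5$ and $g\geq g_0$,
\[ \cN(g,p)\geq p^{cg^3}. \]
\end{enumerate}
\end{theorem}

No bound is stated in \cite{KLSS}. The proof given there shows that the relevant special fibres are defined over a fixed finite field. Counting all the points over that field does not lead to an exponent polynomial in $g$. Indeed, already the residue degree of a reflex field can be the least common multiple of integers whose sum is of size $g$.

The lower bound may be the more surprising half. The supersingular locus of $\cA_g$ has dimension $\lfloor g^2/4\rfloor$, and a lattice in a Tate module depends on $O(g^2)$ parameters in $\Q_p$, so one might expect a quadratic exponent. The extra factor appears because a special fibre can remember a number of $p$-adic digits of each parameter which is proportional to $g$.

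The upper bound is local, and needs no condition on the Newton polygon. It gives a quantitative form of \cite[Theorem 1.3]{KLSS}. As there, a central leaf in the moduli space $\cA_g$ of principally polarized abelian varieties is the locus where the polarized $p$-divisible group has a given geometric isomorphism class.

\begin{theorem}\label{thm:intropdiv}
For every $h$ there is a constant $C$ such that, for all $p$, at most $Cp^{(h+1)^3}$ isomorphism classes of $p$-divisible groups of height $h$ over $\Fpbar$ have a CM lift. If $h=2g$, then at most $Cp^{(h+1)^3}$ central leaves of $\cA_g$ contain a point with a CM lift.
\end{theorem}

The \emph{reduction of the Hecke orbit} of an abelian variety $A$ over $\overline\Q_p$ with good reduction is the set of special fibres of abelian varieties isogenous to $A$. It is finite in the supersingular case \cite[Theorem 1.4]{KLSS}. Our lower bound shows how large it can be, and that the exponent in Theorem~\ref{thm:intropdiv} also has the right order.

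\begin{theorem}\label{thm:introorbit}
Let $p\geq5$ and $g\geq g_0$. There is a CM abelian variety $A$ of dimension $g$ over $\overline\Q_p$, with supersingular reduction, which is isogenous to at least $p^{cg^3}$ principally polarized abelian varieties whose special fibres have pairwise non-isomorphic $p$-divisible groups.
\end{theorem}

We do not estimate $C_g$, so for fixed $p$ and growing $g$ we obtain only the lower bound. We also leave open the best constant in front of $g^3$, and the lower bound for $p=2,3$.

We know of no earlier estimate of this kind. Since \cite{KLSS}, lifts with small Mumford--Tate group have been studied by Lam and Oswal \cite{LO}, CM lifts of superspecial surfaces over prime fields by Yang \cite{Yan}, and reductions of Hecke orbits with semi-supersingular reduction by Bhatnagar \cite{Bha}. Earlier, Jing \cite{Jin} used Kisin modules to compute special fibres of finite subgroups of certain CM $p$-divisible groups.

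Both of our bounds come from a study of an elementary operator on lattices, whose iterates compute these special fibres. The iteration is adapted from the one which Genestier and Lafforgue \cite{GL} use to prove that weakly admissible modules are admissible. It goes back to Laffaille \cite{Laf} and Breuil \cite{Bre}.

\textbf{Outline of the paper:}
In \S~\ref{sec:red} we define the operator and relate it to special fibres. The upper bounds are proved in \S~\ref{sec:upper}. The difficulty there is that the number of iterations is unbounded. We show that all but boundedly many of them fall into $O(h^2)$ stretches, each of which can be described using only two new $p$-adic parameters. In \S~\ref{sec:lower} we prove the lower bounds, by arranging that the iteration writes an element of an unramified extension of degree $\asymp g^2$, to $\asymp g$ digits, into a direct summand of the Dieudonn\'e module.

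\section{Reductions of Hecke orbits of CM $p$-divisible groups}\label{sec:red}

\subsection{}\label{S:pairs}
Let $W=W(\Fpbar)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. Fix an integer $e$ with $1\leq e<p-1$. Let $K=K_0(\pi)$, where $\pi^e=p$, and extend $\sigma$ to $K$ by $\sigma(\pi)=\pi$.

A \emph{pair} $(V,H)$ is a $\Q_p$-vector space $V$ of finite dimension $h$, with a $K$-subspace $H\subset V_K$. We write $d$ for the codimension of $H$. A \emph{lattice} will mean a $W$-lattice in $V_{K_0}$. It is \emph{rational} if it comes from a $\Z_p$-lattice in $V$. For a lattice $\Lambda$, the \emph{reduction} of $H$ is the image of $H\cap(\Lambda\otimes\cO_K)$ in $\Lambda/p\Lambda$. Its preimage in $\Lambda$ is
\[ R_H(\Lambda)=\Lambda\cap\bigl(H+\pi(\Lambda\otimes\cO_K)\bigr). \]
We put $T_H=R_H\circ\sigma$, and omit $H$ when it is understood. The following properties are clear.
\begin{enumerate}
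\item[(a)] We have $p\Lambda\subset R(\Lambda)\subset\Lambda$, and $\Lambda/R(\Lambda)$ has length $d$.
\item[(b)] A $K_0$-linear map which sends $H$ into $H'$ and $\Lambda$ into $\Lambda'$ sends $R_H(\Lambda)$ into $R_{H'}(\Lambda')$. In particular $R$ respects inclusions, scalars and direct sums.
\item[(c)] We have $\sigma R_H=R_{\sigma H}\sigma$. For fixed $\Lambda$, the lattice $R_H(\Lambda)$ is a locally constant function of $H$.
\end{enumerate}

Let $\gS=W[\![u]\!]$, with the Frobenius $\varphi$ extending $\sigma$ by $\varphi(u)=u^p$, and let $E=u^e-p$. Put
\[ \gP_H(\Lambda)=\{x\in\Lambda\otimes\gS : x(\pi)\in H\}. \]
Lift a basis of $H\cap(\Lambda\otimes\cO_K)$ to elements $x_i\in\Lambda\otimes\gS$. The $x_i(0)$ span a direct summand $\Lambda'$ of $\Lambda$. Choose a complement $\Lambda''$, and let $\epsilon\in1+u\End(\Lambda)\otimes\gS$ send $x_i(0)$ to $x_i$ and fix $\Lambda''$. Then
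\begin{equation}\label{eq:P}
\gP_H(\Lambda)=\epsilon\bigl((\Lambda'\otimes\gS)\oplus E(\Lambda''\otimes\gS)\bigr),\qquad R_H(\Lambda)=\Lambda'\oplus p\Lambda''.
\end{equation}
Thus $\gP_H(\Lambda)$ is free, and its fibre at $u=0$ is $R_H(\Lambda)$.

\subsection{}\label{S:grass}
The lattices between $p^n\Lambda$ and $p^{-n}\Lambda$ are the points of the perfection of a projective scheme over $\Fpbar$, on which $\GL(\Lambda)$ acts through the perfection of a linear algebraic group \cite{Zhu,BS}. So orbits of closed subgroups are locally closed, and the boundary of an orbit consists of orbits of smaller dimension. If $\cO\subset\cO'$ are $W$-orders in the same algebra, then $\cO'^\times/\cO^\times$ has dimension equal to the length of $\cO'/\cO$.

For lattices $\Lambda_0,\dots,\Lambda_n$, let $\ell(\Lambda_0,\dots,\Lambda_n)$ be the colength of $\bigcap_i\End(\Lambda_i)$ in $\End(\Lambda_j)$. This is independent of $j$, as the $\End(\Lambda_j)$ all have the same volume. It is the dimension of the $\GL(\Lambda_0)$-orbit of the tuple $(\Lambda_i)$.

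\begin{lemma}\label{lem:degen}
We have $\ell(R\Lambda_0,\dots,R\Lambda_n)\leq\ell(\Lambda_0,\dots,\Lambda_n)$. Equality holds if and only if some element of $\GL(V_{K_0})$ carries $\Lambda_i$ to $R\Lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
The free modules $\gP(\Lambda_i)$ agree after inverting $p$. Identify $\gP(\Lambda_0)$ with $\Lambda_0\otimes\gS$, and substitute $u=[t]$. We obtain a tuple of lattices over the perfection of $\Fpbar[\![t]\!]$. Its generic point lies in the orbit of $(\Lambda_i)$, because $E$ is a unit there. Its special point is isomorphic to $(R\Lambda_i)$, and lies in the closure of that orbit. Now use \ref{S:grass}.
\end{proof}

\subsection{}\label{S:CMpairs}
Let $F$ be a commutative semisimple $\Q_p$-algebra of dimension $h$ which is split by $K$, and let $\Phi\subset\Hom(F,K)$. Let $H_\Phi\subset F\otimes K$ be the common kernel of the elements of $\Phi$. We call $(F,H_\Phi)$ a \emph{CM pair}.

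The ring $\cO_F\otimes W$ is a product of discrete valuation rings. The ideal $H_\Phi$ of $F\otimes K=(F\otimes K_0)[u]/E$ is generated by a unique divisor $a\in(\cO_F\otimes W)[u]$ of $E$ which is monic on each factor. Put $b=a(0)$. Then $R(\cO_F\otimes W)=b(\cO_F\otimes W)$, so $\det b$ has valuation $d$.

As $\sigma$ permutes $\Hom(F,K)$, the power $\sigma^{h!}$ fixes $H_\Phi$ and the coefficients of $a$. The $W$-algebra generated by these coefficients and their $\sigma$-conjugates has the form $\cR\otimes W$, for a $\Z_p$-subalgebra $\cR\subset\cO_F$.

\begin{lemma}\label{lem:stable}
Let $L$ be a lattice in a CM pair. Then $T^m(L)$ is stable under $\cR$ for all large $m$.
\end{lemma}

\begin{proof}
Write $\cO_\Lambda\subset\cO_F\otimes W$ for the multiplier ring of a lattice $\Lambda$. By \ref{S:pairs}(b) we have $\cO_\Lambda\subset\cO_{R\Lambda}$. We claim that if equality holds, then $\cO_\Lambda$ contains the coefficients of $a$.

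Let $G=(\cO_F\otimes W)^\times$, and consider the map $\G_m\to G\cdot\Lambda$ given by $t\mapsto a([t])^{-1}\Lambda$. The free module $a^{-1}\gP(\Lambda)\subset F\otimes\gS[1/p]$ shows that its limit at $t=0$ is $b^{-1}R\Lambda$. By assumption the orbit of this limit has the same dimension as $G\cdot\Lambda$. So the limit lies in $G\cdot\Lambda=G/\cO_\Lambda^\times$.

This connected commutative group is the product of a torus and a unipotent group. On each factor of $\cO_F\otimes W$ write
\[ a([t])=[t]^{\deg a}\,a^*([t^{-1}]), \]
where $a^*$ is the reversed polynomial, which is $1$ modulo the maximal ideal. The first term gives a cocharacter of the torus. It extends over $0$, so it is trivial. The second gives a map to the unipotent group which extends over both $0$ and $\infty$. It is therefore constant, equal to its value $1$ at $\infty$. Hence $a([t])\in\cO_\Lambda$ for all $t\in\Fpbar^\times$, and a Vandermonde determinant proves the claim.

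The rings $\sigma^{-m}\cO_{T^mL}$ increase with $m$, so they are eventually constant. By the claim, their final value contains the coefficients of $\sigma^{-m}a$ for all large $m$, and hence contains $\cR$.
\end{proof}

\subsection{}\label{S:BKF}
Embed $\gS$ in $\Ainf=W(\cO_{\Cp}^\flat)$ by $u\mapsto[\pi^\flat]$. We use the following theorem of Fargues; see \cite[Theorem 14.4.1]{SW20} and \cite[Theorem 1.5]{Lau}. The $p$-divisible groups $\pdiv$ over $\cO_{\Cp}$ are anti-equivalent to the finite free $\Ainf$-modules $M$ with a $\varphi$-linear endomorphism whose linearization has cokernel killed by $E$. This cokernel is the cotangent space of $\pdiv$. The Frobenius invariants of $M\otimes W(\Cp^\flat)$ form the dual of the Tate module, and $\sigma^*(M\otimes W)$ is the Dieudonn\'e module of the special fibre.

In particular $(\cO_F\otimes\Ainf,a\varphi)$ defines a group $\pdiv_\Phi$ with CM by $F$ and of type $\Phi$. Any group with CM by $F$ and of type $\Phi$ is isogenous to $\pdiv_\Phi$. Indeed, its Hodge--Tate filtration is determined by $\Phi$, and a $p$-divisible group over $\cO_{\Cp}$ is determined by its Tate module and that filtration \cite[Theorem B]{SW13}.

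\begin{proposition}\label{prop:formula}
For each rational lattice $L$ in $(F,H_\Phi)$ there is a lattice $D(L)$ such that
\[ T^m(L)=(b\sigma)^mD(L)\qquad\text{for all large }m. \]
The Dieudonn\'e modules of the special fibres of the groups isogenous to $\pdiv_\Phi$ are exactly the modules $\sigma^*(D(L),b\sigma)$.
\end{proposition}

\begin{proof}
The element $a$ is a unit of $\cO_F\otimes W(\Cp^\flat)$, hence of $\cR\otimes W(\Cp^\flat)$. By Lang's theorem there are units $P\in\cR\otimes W(\Cp^\flat)$ and $\mu\in W(\Cp^\flat)$ with
\[ \varphi(P)=aP,\qquad\varphi(\mu)=E\mu. \]
Suppose that $x$ is a vector over $W(\Cp^\flat)$, that $Z$ is a matrix over $\Ainf$, and that $\varphi(x)-Zx$ has entries in $\Ainf$. Then $x$ has entries in $\Ainf$: compare valuations modulo $p$, subtract a Teichm\"uller lift, divide by $p$, and repeat. It follows that $P\in\cR\otimes\Ainf$, $\mu\in\Ainf$ and $\mu/P\in\cO_F\otimes\Ainf$.

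The invariants of $a\varphi$ on $F\otimes W(\Cp^\flat)$ are $P^{-1}F$, and $\Ainf=\Ainf[1/p]\cap W(\Cp^\flat)$. Hence the groups isogenous to $\pdiv_\Phi$ correspond to the free modules
\[ M_L=\{x\in F\otimes\Ainf[1/p] : Px\in L\otimes\Ainf\}, \]
with $L$ a rational lattice. Define $D(L)$ to be the image of $M_L$ in $F\otimes K_0$. The determinant of a basis of $M_L$ lies in $\Ainf[1/p]^\times=p^\Z\Ainf^\times$, so $D(L)$ and $L$ have the same volume. Put $L_m=T^m(L)$. Comparing volumes, we see that it suffices to prove $L_m\subset(b\sigma)^mD(L)$ for large $m$.

Define $\gM_0=L\otimes\gS$ and $\gM_{m+1}=\{x\in\gS\varphi(\gM_m) : x(\pi)\in H_\Phi\}$. Let $a_m=a\varphi(a)\cdots\varphi^{m-1}(a)$. Since $\varphi(a_m)$ is invertible at $u=\pi$, induction gives
\begin{equation}\label{eq:Mm}
\gM_m\subset(L\otimes\gS)\cap a_m(F\otimes\gS[1/p]).
\end{equation}
Let $I=\sum_{n\geq1}(u/p)^n\gS$. We claim that
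\[ \gM_m=\gamma_m(L_m\otimes\gS)\quad\text{for some }\gamma_m\in1+I\End(L_m). \]
Assume this for $m$, and put $\Lambda=\sigma L_m$ and $\delta=\varphi(\gamma_m)$. As $p>e$, we have $\delta(\pi)\equiv1$ modulo $\pi$. So $H'=\delta(\pi)^{-1}H_\Phi$ has the same reduction as $H_\Phi$, and $\gM_{m+1}=\delta\gP_{H'}(\Lambda)$. Apply \eqref{eq:P} to $H'$, and put $\gamma_{m+1}=\delta\epsilon\eta$, where $\eta$ is $1$ on $\Lambda'$ and $1-u^e/p$ on $\Lambda''$. Both $\delta$ and $\epsilon$ lie in $1+pI\End(\Lambda)$, which is contained in $1+I\End(L_{m+1})$. The latter set also contains $\eta$. This proves the claim.

Modulo $p$ we have $\bar\mu^{p-1}=\bar u^e$. Since $e<p-1$, we can write $u=[\bar\mu][\varpi]$ with $\varpi$ in the maximal ideal of $\cO_{\Cp}^\flat$. Let $A'$ be the ring $\Ainf+\mu\Ainf[1/p]$. It contains $[\bar\mu]/p$, so $I\subset[\varpi]A'$. Thus $\gamma_m=\gamma'+\mu\gamma''$, with
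\[ \gamma'\in1+[\varpi]\End(L_m)\otimes\Ainf,\qquad\gamma''\in[\varpi]\End(L_m)\otimes\Ainf[1/p]. \]

Now let $m$ be large and $x\in L_m$. By Lemma~\ref{lem:stable} we have $Px\in L_m\otimes\Ainf$. Hence $\gM_m\otimes\Ainf$ contains
\[ \gamma_m\gamma'^{-1}Px=Px',\qquad\text{where }x'=x+(\mu/P)\gamma''\gamma'^{-1}Px. \]
The element $x'$ lies in $F\otimes\Ainf[1/p]$, and maps to $x$ in $F\otimes K_0$. For $j\geq0$, valuations modulo $p$ show that $\mu$ is non-zero in the field $\Ainf[1/p]/\varphi^j(E)$. So $P$ is invertible modulo $a_m$ in $F\otimes\Ainf[1/p]$. By \eqref{eq:Mm} we get $x'=a_m\varphi^m(x'')$ with $x''\in F\otimes\Ainf[1/p]$, and
\[ \varphi^m(Px'')=Px'\in L\otimes\Ainf. \]
Therefore $x''\in M_L$, and $x\in(b\sigma)^mD(L)$.
\end{proof}

\section{Counting $p$-divisible groups admitting a CM lift}\label{sec:upper}

\subsection{}
We begin with two facts about linear recurrences over $W$.

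\begin{lemma}\label{lem:rec}
Let $\Omega$ be a lattice in a $K_0$-vector space of dimension $N$. Let $\Theta$ be a bijection of this space which is semilinear for some power of $\sigma$, and let $x$ be a vector.
\begin{enumerate}
\item If $\Theta^ix\in\Omega$ for $0\leq i\leq N$, then for every $n$ there is an $x'\in x+p\Omega$ with $\Theta^ix'\in\Omega$ for $0\leq i\leq n$.
\item If $\Theta^ix\in\Omega$ for $0\leq i<N$ and for $t-N\leq i<t$, then $\Theta^ix\in\Omega$ for $0\leq i<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a primitive $W$-linear relation among $x,\dots,\Theta^Nx$. Let $j$ be the last index whose coefficient is a unit. Applying $\Theta^{-j}$ gives
\begin{equation}\label{eq:rec}
x=\sum_{i=1}^{j}c_i\Theta^{-i}x+p\sum_{i=1}^{N-j}c_i'\Theta^ix,\qquad c_i,c_i'\in W.
\end{equation}

For (1), suppose that $\Theta^ix\in\Omega$ for $0\leq i\leq n$, where $n\geq N$. Let $x'$ be the first sum in \eqref{eq:rec}. Then $\Theta^sx'\in\Omega$ for $j\leq s\leq n+1$. Writing $x'$ as $x$ minus the second term, we see that $x'\in x+p\Omega$, and that $\Theta^sx'\in\Omega$ for $0\leq s\leq j$. Now induct on $n$.

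For (2), use the norm defined by $\Omega$. Let $s$ be the first index in $[0,t)$ at which $\Theta^sx$ has maximal norm. If this norm exceeds $1$, then $N\leq s<t-N$. Applying $\Theta^s$ to \eqref{eq:rec} then writes $\Theta^sx$ as a sum of vectors of smaller norm, a contradiction.
\end{proof}

\subsection{}\label{S:linear}
Let $(V,H)$ be a pair of dimension $h\geq2$, and put $N=h^2$. Let $L$ be a rational lattice, and $L_m=T^m(L)$. Since $pL_0\subset L_1\subset L_0$, we have $pL_m\subset L_{m+1}\subset L_m$ for all $m$. Put
\[ \cO[i,j]=\bigcap_{i\leq m\leq j}\End(L_m),\qquad\ell(i,j)=\ell(L_i,\dots,L_j). \]
For $i<j$, the difference $\nabla(i,j)=\ell(i,j)-\ell(i+1,j)$ is the length of the image of $\cO[i+1,j]$ in $\End(L_{i+1})/\cO[i,i+1]$. This quotient is killed by $p$, and has length $d(h-d)\leq N/4$. Hence $\nabla(i,j)$ is non-increasing in $j$, and $\ell(i,j)\leq(j-i)N/4$.

Call an interval $[i,j]$ \emph{linear} if there is a $\sigma$-linear bijection $\alpha$ of $V_{K_0}$ with $\alpha L_m=L_{m+1}$ for $i\leq m\leq j$. Lemma~\ref{lem:degen} gives
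\begin{equation}\label{eq:mono}
\ell(i+1,j+1)\leq\ell(i,j),\quad\text{with equality if and only if $[i,j]$ is linear.}
\end{equation}
Call $m\geq0$ \emph{good} if $[m,m+N+1]$ is linear, and \emph{bad} otherwise. A \emph{run} is a maximal interval of good integers. By \eqref{eq:mono} there are at most $N(N+1)/4$ bad integers.

\begin{proposition}\label{prop:runs}
\begin{enumerate}
\item If $i,\dots,i'$ are all good, then $[i,i'+N+1]$ is linear.
\item At most $N/4+1$ runs have $2N^2$ or more elements.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) by induction. Suppose that $\alpha$ works on $[i,j-1]$, and $\alpha'$ on $[j-N-1,j]$, where $j-N-1\geq i$. Then $x=\alpha^{-1}\alpha'$ is a unit of $\cO[j-N-1,j-1]$. Apply Lemma~\ref{lem:rec}(1) to $\End(L_{j-1})$ and conjugation by $\alpha$. We obtain $x'\in\cO[i,j-1]$ congruent to $x$ modulo $p\End(L_{j-1})$. Its determinant is a unit, so $x'$ fixes $L_i,\dots,L_{j-1}$. Also $x'L_j=xL_j$, since $pL_{j-1}\subset L_j\subset L_{j-1}$. Thus $\alpha x'$ works on $[i,j]$.

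For (2), put $n=2N^2$. The function $i\mapsto\lfloor\ell(i,i+n)/n\rfloor$ is non-increasing, with values in $[0,N/4]$. Suppose that $m$ is bad and that $m-n,\dots,m-1$ are good. We show that the function drops between $i=m-n$ and $i=m+1$. This bounds the number of long finite runs by $N/4$, and there is one infinite run.

By (1), some $\alpha$ works on $[m-n,m+N]$. Let $\kappa=\nabla(m,m+N+1)$. For $m-n\leq i<m$, conjugation by $\alpha^{m-i}$ identifies $\nabla(i,m)$ with the length of the image of
\[ \bigcap_{s=1}^{m-i}\End(\alpha^sL_m)\longrightarrow\End(L_{m+1})/\cO[m,m+1]. \]
By Lemma~\ref{lem:rec}(1), applied to conjugation by $\alpha^{-1}$, this image contains the image of $\cO[m+1,m+N+1]$. So $\nabla(i,m)\geq\kappa$, and $\ell(m-n,m)\geq n\kappa$.

On the other hand, $[m,j]$ is not linear for any $j\geq m+N+1$. For such $j$, \eqref{eq:mono} gives
\[ \ell(m+1,j+1)\leq\ell(m,j)-1\leq\ell(m+1,j)+\kappa-1. \]
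Summing over $j$, we obtain
\[ \ell(m+1,m+1+n)\leq N^2/4+(n-N)(\kappa-1)<n\kappa.\qedhere \]
\end{proof}

\subsection{}
We next describe the effect of a long run by conditions whose complexity does not depend on its length. Assume that $\sigma^{h!}H=H$, so that $\sigma^{h!}$ fixes every $L_m$. Put $r=(h!)^2$ and
\[ \Pi=T^r\sigma^{-r}=R_HR_{\sigma H}\cdots R_{\sigma^{r-1}H}. \]
Then $\Pi(L_m)=L_{m+r}$.

\begin{lemma}\label{lem:convex}
Let $\Lambda$ be a lattice, $\beta\in\GL(V_{K_0})$ and $t\geq N$. If $\Pi(\beta^s\Lambda)=\beta^{s+1}\Lambda$ for $0\leq s<N$ and for $t-N\leq s<t$, then $\Pi^t\Lambda=\beta^t\Lambda$.
\end{lemma}

\begin{proof}
Let $\cO$ be the intersection of the rings $\End(\beta^s\Lambda)$ over the two given ranges of $s$. By Lemma~\ref{lem:rec}(2), $\cO$ preserves $\beta^s\Lambda$ for all $0\leq s<t$. Regard $\cO$ as a lattice in the pair $(V\otimes V^*,H\otimes V^*)$. Applying \ref{S:pairs}(b) to evaluation at the vectors of $\beta^s\Lambda$ gives
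\[ \Pi(\cO)\cdot\beta^s\Lambda\subset\Pi(\beta^s\Lambda)\qquad(0\leq s<t). \]
For $s$ in the given ranges, this shows that $\Pi(\cO)\subset\beta\cO$. These two lattices have the same volume, since $\det\beta$ has valuation $rd$. So $\beta\in\Pi(\cO)$, and $\beta^{s+1}\Lambda\subset\Pi(\beta^s\Lambda)$ for all $0\leq s<t$. Comparing volumes again gives equality.
\end{proof}

\begin{proposition}\label{prop:jump}
There is an integer $c_1$, depending only on $h$, with the following property. Suppose that $[m,m+rt-1]$ is linear, with $t\geq N$, and put $\Lambda=L_m$. Then there are elements $\lambda_i=p^{\nu_i}\omega_i$ for $1\leq i\leq h$, where the $\nu_i$ are integers in $[0,r]$ and the $\omega_i\in W^\times$ are the Teichm\"uller lifts of the roots of a polynomial of degree $h$ over $\F_p$, such that the following holds.

The lattice $L_{m+rt}$ is the unique $\Lambda'$ for which there are commuting endomorphisms $\epsilon_1,\dots,\epsilon_h,Y$ of $V_{K_0}$, the $\epsilon_i$ being orthogonal idempotents with sum $1$, satisfying:
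\begin{enumerate}
\item[(i)] the characteristic polynomial of $Y$ lies in $X^h+pW[X]$, and $Y^j\Lambda\subset p\Lambda$ for $c_1\leq j<c_1+h$;
\item[(ii)] $\Lambda'=\bigl(\sum_i\lambda_i^t\epsilon_i\bigr)\bigl(\sum_{j<c_1}\binom tjY^j\bigr)\Lambda$;
\item[(iii)] with $\beta=\bigl(\sum_i\lambda_i\epsilon_i\bigr)(1+Y)$, and for $0\leq s<N$,
\[ \Pi(\beta^s\Lambda)=\beta^{s+1}\Lambda,\qquad\Pi(\beta^{-s-1}\Lambda')=\beta^{-s}\Lambda'. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (i) implies that $1+Y$ is a unit of $W[Y]$, and that $Y^{c_1}W[Y]\subset p\End(\Lambda)$. So $(1+Y)^{-t}\sum_{j<c_1}\binom tjY^j$ fixes $\Lambda$, and (ii) says that $\Lambda'=\beta^t\Lambda$. Uniqueness now follows from Lemma~\ref{lem:convex}.

For existence, choose $\alpha$ as in the definition of a linear interval. The possible choices form a torsor under the unit group of an order, which is connected. By Lang's theorem we may assume that $\alpha$ commutes with $\sigma^{h!}$. Put $\beta=\alpha^r\sigma^{-r}$. Then $\beta^s\Lambda=L_{m+rs}$ for $0\leq s\leq t$, which gives the equations in (iii).

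Since $\beta$ commutes with $\alpha$, its characteristic polynomial $\chi$ lies in $\Q_p[X]$. Since $\beta$ is the $h!$-th power of a linear map, and $p^r\Lambda\subset\beta\Lambda\subset\Lambda$, the roots of $\chi$ have integer valuations in $[0,r]$. Write them as $\lambda_i=p^{\nu_i}\omega_i$ times principal units. The multiset of the $\omega_i$ is stable under $\sigma$, as required.

Grouping the roots by the value of $\lambda_i$ gives a factorization $\chi=\prod\chi_\lambda$ over $W$. Take the $\epsilon_i$ to be the corresponding projectors, using $0$ for repeated values, and let $Y=\sum_i\lambda_i^{-1}\epsilon_i\beta-1$. Then $Y$ is topologically nilpotent. The resultant of $\chi_\lambda$ and $\chi/\chi_\lambda$ divides $p^{rN}$, so $p^{rN}\epsilon_i\in W[\beta]\subset\End(\Lambda)$. With $c_0=r(N+1)$ we get $p^{c_0}Y\in\End(\Lambda)$, and hence $p^{hc_0}W[Y]\subset\End(\Lambda)$. As $Y^h\in pW[Y]$, condition (i) holds with $c_1=h(hc_0+1)$.
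\end{proof}

\subsection{}
The next lemma turns such a description into a count. Its last step is a form of the estimates of Serre and Oesterl\'e for $p$-adic points modulo $p^c$; see \cite{Oes}.

We use the following case of the Ax--Kochen--Ershov theorem \cite{AK}. Consider henselian valued fields with algebraically closed residue field of characteristic $0$, with value group elementarily equivalent to $\Z$, and with a distinguished element of least positive valuation. Every inclusion between two such fields, preserving that element, is elementary.

\begin{lemma}\label{lem:count}
Let $\psi(z,x,\gamma)$ be a first order formula in the language of valued fields, where $z$ is a tuple of variables, $x$ is an $n$-tuple, and $\gamma$ is an invertible $h\times h$ matrix. There is a constant $C$ with the following property.

Let $p>C$ and $c\geq1$. Let $z$ and an $h\times h$ matrix $b$ have entries in $\Q_{p^{h!}}$. For each $x\in\Q_p^n$ such that $\psi(z,x,\gamma)$ has a solution over $K_0$, one can choose a solution $\gamma_x$ so that the integral matrices among the $\gamma_x^{-1}b\,\sigma(\gamma_x)$ take at most $Cp^{cn}$ values modulo $p^c$.
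\end{lemma}

\begin{proof}
A non-principal ultraproduct of the fields $K_0$, with distinguished element $p$, is a field of the above kind. So is every relatively algebraically closed subfield containing $p$. Indeed, such a subfield is henselian, and has algebraically closed residue field by Hensel's lemma. Moreover, for each $j$, every element is a $j$-th power times $p^i$ for some $0\leq i<j$, which gives the condition on the value group. So if $\psi(z,x,\gamma)$ has a solution in the ultraproduct, it has one which is algebraic over $\Q(p,z,x)$.

By compactness there is then a finite list of polynomials $Q$ over $\Z$ with the following property. For all large $p$, if $\psi(z,x,\gamma)$ has a solution over $K_0$, it has a solution $\gamma_x$ each of whose entries is a root of a non-zero polynomial $Q(p,z,x,\,\cdot\,)$ from the list. In what follows, \emph{bounded} means bounded in terms of $\psi$ alone.

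The entries of $\gamma_x$ lie in $\Q_{p^f}$ for a bounded $f$ divisible by $h!$. As $\sigma$ fixes $x$, the entries of $\sigma^i\gamma_x$ are roots of the non-zero polynomials $Q(p,\sigma^iz,x,\,\cdot\,)$. So the points $(x,\gamma_x,\dots,\sigma^{f-1}\gamma_x)$ lie on boundedly many locally closed subvarieties of bounded degree, each quasi-finite over $\mathbb A^n$.

Let $w_x\in\Q_p^{n'}$, where $n'=fh^2$, be the coordinates of $\gamma_x^{-1}b\,\sigma(\gamma_x)$ in a $\Z_p$-basis of $M_h(\Z_{p^f})$. They are rational functions over $K_0$, of bounded degree, in the entries of the $\sigma^i\gamma_x$. By B\'ezout's inequality, the $w_x$ lie on a closed subvariety $Z\subset\mathbb A^{n'}_{K_0}$ of dimension at most $n$, whose components have bounded total degree $\delta$. The polynomials of degree less than $j$ span a space of functions on $Z$ of dimension at most $\delta j^n$ \cite{Cha}.

For $y\in\Z_p^{n'}$, consider the polynomial
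\[ \prod_{i=1}^{n'}\binom{w_i-y_i-1}{p^c-1}, \]
of degree less than $n'p^c$. It is integral on $\Z_p^{n'}$. By Lucas's theorem its value is a unit exactly when $w\equiv y$ modulo $p^c$. So integral points of $Z$ which are distinct modulo $p^c$ give linearly independent functions on $Z$. There are at most $\delta(n'p^c)^n$ such points.
\end{proof}

\begin{theorem}\label{thm:pdiv}
For every $h$ there is a constant $C$ such that, for all $p$, at most $Cp^{(h+1)^3-h^2}$ isomorphism classes of $p$-divisible groups of height $h$ over $\Fpbar$ admit a CM lift.
\end{theorem}

\begin{proof}
We may assume that $h\geq2$. Below, \emph{bounded} means bounded in terms of $h$. For each $p$, every isogeny class contains only finitely many groups with a CM lift \cite[Theorem 3.4]{KLSS}. So we may assume that $p$ is large, and take $e=h!$.

Every commutative semisimple $\Q_p$-algebra $F$ of dimension $h$ is then tamely ramified, and split by $K$. The tame Galois group has two generators, so there are at most $(h!)^22^h$ choices of $(F,\Phi)$. We fix one.

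Let $L$ be a rational lattice, and let $M$ be a large multiple of $r$. Then $(b\sigma)^M\sigma^{-M}$ is multiplication by an element of $F^\times$, and $\sigma^M$ fixes $L_M$. By Proposition~\ref{prop:formula}, $(D(L),b\sigma)$ is isomorphic to $(L_M,b\sigma)$. We have to count these modules.

By \ref{S:linear} and Proposition~\ref{prop:runs}, one passes from $L$ to $L_M$ by a bounded number of moves. Each move is either one application of $\Pi$, or a \emph{jump} from $L_m$ to $L_{m+rt}$ as in Proposition~\ref{prop:jump}. At most $N/4+1$ of the moves are jumps.

Define the \emph{signature} of $L$ to be the sequence of types of these moves, together with the $\nu_i$, $\omega_i$ and $\omega_i^t$ for each jump. For a given jump there are at most $h!\,p^h$ tuples $(\omega_i)$, and each has multiplicative order at most $p^h$. So the number of signatures is at most a bounded multiple of $p^{2h(N/4+1)}$.

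Fix a signature. Let $z$ consist of $p$, the roots of unity in the signature, and the coefficients of equations for the $\sigma^iH_\Phi$, viewed as subspaces of $K_0^{eh}$. We can take all of these in $\Q_{p^{h!}}$. Let $x$ consist of the entries of a triangular rational basis of $L$, and the numbers $t$ and $p^t$ for each jump. Then $x\in\Q_p^n$, with
\[ n\leq h(h+1)/2+2(N/4+1). \]
The definition of $R_H$ is a first order condition on bases of lattices. So are conditions (i)--(iii) of Proposition~\ref{prop:jump}, because $\lambda_i^t=(p^t)^{\nu_i}\omega_i^t$. Hence the bases $\gamma$ of $L_M$ are the solutions of a formula $\psi(z,x,\gamma)$, taken from a finite list which depends only on $h$.

A $p$-divisible group of height $h\geq2$ over $\Fpbar$ is determined by its $p^{\lfloor h/2\rfloor}$-torsion \cite[Corollary 1.4]{LNV}. The matrix $\gamma^{-1}b\,\sigma(\gamma)$ modulo $p^c$ determines both Frobenius and Verschiebung modulo $p^{c-1}$. We may therefore apply Lemma~\ref{lem:count} with $c=\lfloor h/2\rfloor+1$. The total exponent of $p$ is at most
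\[ 2h\Bigl(\frac{h^2}4+1\Bigr)+\Bigl(\frac h2+1\Bigr)\Bigl(h^2+\frac h2+2\Bigr)=h^3+\frac54h^2+\frac72h+2, \]
and this is at most $(h+1)^3-h^2$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:intropdiv} hold.
\end{corollary}

\begin{proof}
There are at most $p$ supersingular elliptic curves, so let $g\geq2$. By strong approximation, the number of supersingular abelian varieties with a given $p$-divisible group $X$ is the index in $\Z_p^\times$ of the reduced norm of $\Aut(X)$. This subgroup contains the $2g$-th powers, so the index is at most $4g$. This proves Theorem~\ref{thm:main}(1).

For the central leaves we may assume that $p$ is odd, by \cite[Theorem 1.3]{KLSS}. Suppose that two principal polarizations $\lambda,\lambda'$ of $X$ are congruent modulo $p$. Then $\lambda^{-1}\lambda'$ has a symmetric square root in $1+p\End(X)$, so they are isomorphic. Thus $X$ gives rise to at most $p^{h^2}$ leaves.
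\end{proof}

\section{Many supersingular abelian varieties with CM lifts}\label{sec:lower}

\subsection{}\label{S:storage}
In this section $p\geq5$ and $e=2$. Call a CM pair $(F,H_\Phi)$ \emph{supersingular} if $\Phi$ contains exactly half of the embeddings of each field factor of $F$. The special fibre of $\pdiv_\Phi$ then has all slopes equal to $1/2$.

Fix $k\geq1$, and put $n=23k$ and $f=8kn(n+1)$. Let $S=(\Q_{p^{8k}})^2$, with the lattice $D^0=(\Z_{p^{8k}})^2\otimes W$. Let $\varepsilon_m=\sigma^{-m}\varepsilon_0$, for $m\in\Z$, be the primitive idempotents of $\Z_{p^{8k}}\otimes W$. Put
\[ S_m=\varepsilon_mS_{K_0},\qquad H_{S,m}=(S_{m+1}\oplus\dots\oplus S_{m+4k})\otimes K. \]
Then $(S,H_{S,-1})$ is a supersingular CM pair. Its element $b$ is $1$ on $S_0,\dots,S_{4k-1}$, and $-p$ on the other components.

For $\xi\in\Z_{p^{n(n+1)}}\subset W$, define
\[ v_m=\sigma^{-m}(\varepsilon_0,\xi\varepsilon_0)\in S_m,\qquad D_\xi=D^0+\sum_{|t|<k}p^{|t|-k}Wv_t. \]
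Note that $v_{m+f}=v_m$, and that $D_\xi\cap S_0$ determines $\xi$ modulo $p^k$. We will realize every $D_\xi$ as a direct summand of some $D(L)$, in a CM pair of dimension $O(k)$.

\subsection{}\label{S:B}
We first do this in a pair which is not CM. Let $S'$ be a second copy of $S$, and let $U_1,\dots,U_k$ be copies of $\Q_{p^3}$. Write $\zeta_{i,m}=\sigma^{-m}\zeta_{i,0}$ for the three primitive idempotents of $U_i\otimes K_0$. Put
\[ B=S'\oplus U_1\oplus\dots\oplus U_k. \]
Let $H_{B,m}\subset B_K$ be spanned by the $k$ vectors $w_{i,m}=v_m'+\pi^{-1}\zeta_{i,m}$, where $v_m'$ is the copy of $v_m$ in $S'$.

Each $U_i$ will act as a timer. It hides the vectors $v_m$ from the iteration, except for $k$ consecutive steps near $m=if$. The $k$ timers thus expose the same vectors repeatedly, and each exposure adds one digit.

\begin{proposition}\label{prop:write}
Let $M=6kf$. There is a rational lattice $L$ in the pair $(S\oplus B,\,H_{S,-1}\oplus H_{B,-1})$ such that $T^M(L)$ is the direct sum of $p^{M/2}D_\xi$ and a lattice in $B_{K_0}$.
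\end{proposition}

\begin{proof}
Put $\Lambda_m=p^{-m}\sigma^{-m}T^m(L)$ and $H_m=H_{S,m}\oplus H_{B,m}$. Then $\Lambda_{m+1}=p^{-1}R_{H_m}(\Lambda_m)$. In other words, $\Lambda_{m+1}$ is obtained from $\Lambda_m$ by adjoining $p^{-1}$ times the reduction of $H_m$. Define the \emph{size} of a non-zero vector $x$ at time $m$ to be the least $j\in\frac12\Z$ with $\pi^{2j}x\in\Lambda_m\otimes\cO_K$.

Let $\Delta\colon S\to S\oplus S'$ be the diagonal. Let $Z\subset\Z_{p^3}$ be the submodule of trace zero, and put $\Gamma_j=(Z\oplus p^j\Z_p)\otimes W$. With $m_i=if$, take
\[ L=D^0\ \oplus\ p^{-M/2}\Delta(D^0)\ \oplus\ \bigoplus_{i=1}^kp^{-m_i/2-i}\,\Gamma_{m_i+i-k} \]
in $S\oplus\Delta(S)\oplus\bigoplus U_i$. In this decomposition $w_{i,m}$ has the three components $-v_m$, $\Delta(v_m)$ and $\pi^{-1}\zeta_{i,m}$. Say that a component \emph{leads} if its size at time $m$ is strictly larger than the sizes of the other two.

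\emph{Claim.} Let $0\leq m<M$ and $1\leq i\leq k$, and write $m=m_i+t$. If $i-k\leq t\leq i-1$, then the $S$-component of $w_{i,m}$ leads. Otherwise its $U_i$-component leads.

Suppose that the claim holds at some time. Then at most one $w_{i,m}$ leads in $S$, and $S_m$ is not one of the summands of $H_{S,m}$. So the reduction of $H_m$ is spanned by the reductions of $H_{S,m}$ and of the leading components.

We prove the claim by induction on $m$. By the preceding remark, $\Lambda_m$ is a direct sum of lattices in the $S_j$, in $\Delta(S)$ and in the $U_i$, and the summand in $\Delta(S)$ has not changed. Thus $\Delta(v_m)$ has size $-M/2$. Write the sizes of $\pi^{-1}\zeta_{i,m}$ and $v_m$ as $\theta-m_i/2$ and $\eta-m_i/2$ respectively.

We first compute $\theta$. A primitive idempotent $\zeta$ lies in $\frac13+Z\otimes W$. So it has size $j$ with respect to $\Gamma_j$, and $\Gamma_j+Wp^{j-1}\zeta=\Gamma_{j-1}$ for $j\geq1$. The lattice in $U_i$ therefore reaches a multiple of $\Gamma_0$ at $t=i-k$. It rests there until $t=i$. After that, the three idempotent lines are enlarged in turn. Hence
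\[
\theta=\begin{cases}
\frac12-k-t & \text{if } t<i-k,\\
\frac12-i & \text{if } i-k\leq t\leq i-1,\\
\frac12-i-\lfloor(t-i)/3\rfloor & \text{if } t\geq i.
\end{cases}
\]
In all cases $\theta-m_i/2>-kf/2-k-M/3\geq-M/2$. So it remains only to compare $\theta$ with $\eta$.

Let $s(m)$ be the number of times $0\leq m'<m$ at which $S_m\subset H_{S,m'}$. It is the number of integers in $[1,m]$ congruent to one of $1,\dots,4k$ modulo $8k$. So $s$ has increments $0$ or $1$, $s(m)\geq m/2$, and
\[ s(m_i+t)=m_i/2+\max(t,0)\qquad\text{for }|t|\leq4k. \]
The lattice in $S_m$ contains $p^{-s(m)}\varepsilon_mD^0$, so that $\eta\leq m_i/2-s(m)$. If $|t|<k$, then $v_m=v_t$, and this lattice is exactly $p^{-s(m)}(\varepsilon_tD^0+p^{-j}Wv_t)$, where
\[ j=\#\{i' : 1\leq i'<i,\ \ i'-k\leq t\leq i'-1\}. \]
In that case $\eta=-\max(t,0)-j$. There are four cases.
\begin{enumerate}
\item If $t\leq-k$, then $s(m)\geq s(m_i-k)+k+t=m_i/2+k+t$. So $\eta\leq-k-t<\theta$.
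\item If $-k<t<i-k$, then $t<0$ and $j=t+k$. So $\eta=-k-t<\theta$.
\item If $i-k\leq t\leq i-1$, then $j=i-1-\max(t,0)$. So $\eta=1-i>\theta$.
\item If $t\geq i$, then $\eta\leq-s(t)$. For $t\leq4k$ we have $s(t)=t$, and for $t\geq4k$ we have $s(t)\geq t/2$. In both ranges $s(t)\geq i+(t-i)/3$, so $\eta<\theta$.
\end{enumerate}
This proves the claim.

For $|t|<k$, exactly $k-|t|$ values of $i$ satisfy $i-k\leq t\leq i-1$. Each $S_j$ lies in $H_{S,m}$ for half of the times $m<M$. So the part of $\Lambda_M$ in $S\oplus S'$ is $p^{-M/2}(D_\xi\oplus\Delta(D^0))$. Since $D^0\subset D_\xi$, this is the direct sum of $p^{-M/2}D_\xi$ and a lattice in $S'$. Finally $T^M(L)=p^M\sigma^M\Lambda_M$, and $\sigma^M$ fixes $D_\xi$.
\end{proof}

\subsection{}
A \emph{subquotient} of a pair $(V,H)$ is a space $V_2/V_1$, for $\Q_p$-subspaces $V_1\subset V_2\subset V$, equipped with the image of $H\cap V_{2,K}$. A subquotient of a subquotient is a subquotient.

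The point of the next lemma is that $\xi$ ranges over a field of degree about $n^2$, while the CM pair has dimension only $O(n)$. The proof is the usual linearization of a product of matrices.

\begin{lemma}\label{lem:subquotient}
There are an absolute constant $C_0$, and a supersingular CM pair $(F',H')$ of dimension at most $C_0k$, such that $(B,H_{B,-1})$ is a subquotient of $(F',H')$ for every $\xi$.
\end{lemma}

\begin{proof}
Say that a pair \emph{computes} a matrix $Z\colon K^i\to K^j$ if it has $(\Q_p^{i+j},\operatorname{graph}Z)$ as a subquotient. If two pairs compute $Z$ and $Z'$, then their direct sum computes $Z\oplus Z'$. It also computes $Z'Z$, when this is defined: pass to the subspace where the output of $Z$ equals the input of $Z'$, and then divide by these common coordinates.

A supersingular CM pair with algebra $\Q_{p^2}$ has both $(\Q_p,0)$ and $(\Q_p,K)$ as subquotients. So $i+j$ copies of it compute every $j\times i$ matrix over $\Q_p$.

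Let $F\subset K$ be a Galois extension of $\Q_p$ of even degree. Let $\Phi$ consist of half of its embeddings, with complement $\Phi^c$. The graph of the projector of $F\otimes K$ onto the factors in $\Phi$ is isomorphic, as a pair, to $(F,H_\Phi)\oplus(F,H_{\Phi^c})$. The projector $\epsilon$ onto the factor given by the inclusion $F\subset K$ is a product of two such projectors. For $x,y\in F$ we have
\[ \Tr_{F\otimes K/K}(y\,\epsilon(x))=xy\in K. \]
Hence any row or column with entries in $F$ is obtained by multiplying $\epsilon$ on both sides by matrices over $\Q_p$. So a single supersingular CM pair, of dimension $O([F:\Q_p]+j)$, computes all rows and columns of length $j$ over $F$.

Now $H_{B,-1}$ is the image of the composite of three matrices. The first is
\[ K^k\to K^{k+2},\qquad(x_i)\mapsto\Bigl(\sum x_i,\ \sum x_i,\ x_1,\dots,x_k\Bigr). \]
The second multiplies the second coordinate by $\sigma(\xi)$. The third is the direct sum of two copies of the column $\varepsilon_{-1}$, of length $8k$ over $\Q_{p^{8k}}$, and the $k$ columns $\pi^{-1}\zeta_{i,-1}$, of length $3$ over $\Q_{p^3}(\pi)$.

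Since $\Q_{p^{n(n+1)}}=\Q_{p^n}\otimes\Q_{p^{n+1}}$, the scalar $\sigma(\xi)$ is the product of a row over $\Q_{p^{2n}}$ and a column over $\Q_{p^{2n+2}}$, both of length $n$. So one supersingular CM pair of dimension $O(k)$ computes the composite for every $\xi$. The pair $(B,H_{B,-1})$ is a quotient of its graph.
\end{proof}

\begin{proposition}\label{prop:summand}
Let $(F,H_\Phi)=(S,H_{S,-1})\oplus(F',H')$. For every $\xi$ there is a rational lattice $\tilde L$ in this pair such that $(D_\xi,b\sigma)$ is a direct summand of $(D(\tilde L),b\sigma)$. The modules $(D_\xi,b\sigma)$ fall into at least $p^{17k^3}$ isomorphism classes.
\end{proposition}

\begin{proof}
Write $F'=V_1\oplus B\oplus V_3$ over $\Q_p$, so that the subquotient in Lemma~\ref{lem:subquotient} is $(V_1\oplus B)/V_1$. Let $\delta_j$ act by $p^{-j}$ on $V_1$, by $1$ on $S\oplus B$, and by $p^j$ on $V_3$. As $j\to\infty$, the subspace $\delta_j^{-1}H_\Phi$ converges to
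\[ H_1\oplus(H_{S,-1}\oplus H_{B,-1})\oplus H_3, \]
where $H_1=H'\cap V_{1,K}$, and $H_3$ is the projection of $H'$ to $V_{3,K}$.

Let $L'$ be the direct sum of the lattice $L$ of Proposition~\ref{prop:write} and any rational lattices in $V_1$ and $V_3$. Put $\tilde L=\delta_jL'$. Then
\[ T_{H_\Phi}^M(\tilde L)=\delta_j\,T^M_{\delta_j^{-1}H_\Phi}(L'). \]
By \ref{S:pairs}(c), for large $j$ we may replace $\delta_j^{-1}H_\Phi$ by its limit on the right. So $T^M(\tilde L)$ is the direct sum of $p^{M/2}D_\xi=(b\sigma)^MD_\xi$ and a lattice in $F'\otimes K_0$.

On lattices in $S$ which are graded by the $S_m$, the operator $T$ agrees with $b\sigma$. Hence, for all $m\geq M$, the lattice $T^m(\tilde L)$ is the direct sum of $(b\sigma)^mD_\xi$ and a lattice in $F'\otimes K_0$. The first assertion now follows from Proposition~\ref{prop:formula}.

There are at least $p^{kn(n+1)}\geq p^{529k^3}$ distinct lattices $D_\xi$, and they all lie between $D^0$ and $p^{-k}D^0$. Let $\mathcal E=\End(D^0,b\sigma)$, a free $\Z_p$-module of rank at most $(16k)^2$. An isomorphism $\iota\colon D_\xi\to D_{\xi'}$ lies in $p^{-k}\mathcal E$. Its image $D_{\xi'}=\iota D_\xi+D^0$ depends only on $\iota$ modulo $p^k\mathcal E$. So each isomorphism class contains at most $p^{2k(16k)^2}=p^{512k^3}$ of these lattices.
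\end{proof}

\begin{corollary}
Theorem~\ref{thm:introorbit} and Theorem~\ref{thm:main}(2) hold.
\end{corollary}

\begin{proof}
Let $(F,\Phi)$ be as in Proposition~\ref{prop:summand}. Its dimension is $h\leq(C_0+16)k$. By weak approximation there is a totally real \'etale $\Q$-algebra whose completion at $p$ is $F$. Tensor it with an imaginary quadratic field in which $p$ splits. The resulting CM algebra has completion $F\times F$, and $\Phi\sqcup\Phi^c$ is a CM type for it.

Let $A_0$ be an abelian variety over $\overline\Q\subset\overline\Q_p$ of this type. It has dimension $h$ and good reduction. Its $p$-divisible group is isogenous to $\pdiv_\Phi\times\pdiv_{\Phi^c}$, so the reduction is supersingular. By Propositions~\ref{prop:formula} and \ref{prop:summand}, for each $\xi$ there is a quotient $A_\xi$ of $A_0$ by a finite subgroup, such that $\sigma^*(D_\xi,b\sigma)$ is a direct summand of the Dieudonn\'e module of its special fibre.

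Given a large $g$, take $k=\lfloor g/(8C_0+128)\rfloor$, so that $8h\leq g$. Let $A_1$ be a CM elliptic curve with supersingular reduction, and put $A=A_0^8\times A_1^{g-8h}$. By Zarhin's trick, the abelian varieties
\[ (A_\xi\times A_\xi^\vee)^4\times A_1^{g-8h} \]
have principal polarizations. They are all isogenous to $A$.

By the Krull--Schmidt theorem, a Dieudonn\'e module of rank $2g$ has at most $4^g$ direct summands up to isomorphism. So the special fibres of these abelian varieties have at least $p^{17k^3}/4^g\geq p^{17k^3-g}$ distinct $p$-divisible groups. This is at least $p^{cg^3}$ for $g\geq g_0$, with $c>0$ and $g_0$ absolute.
\end{proof}

\end{document}
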